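# A short proof of weak–strong uniqueness for the compressible Navier–Stokes equations with viscosity proportional to the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Noble and Vila proved weak–strong uniqueness for κ-entropy solutions of the degenerate compressible Navier–Stokes equations. Their argument uses an augmented cross-diffusion system, a long relative entropy inequality for that system, and a special identity for the pressure. We give a short proof that needs none of these. It covers every κ ∈ (0,1), every γ > 1 and every dimension, and it allows vacuum in the weak solution. We also recover their relative entropy inequality and, with a necessary correction, their inviscid limit.

## 1. Previous results and what is new

On a periodic box $\Omega$ of dimension $d\ge1$, consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\nu\operatorname{div}(\rho\,Du).\tag{1}$$

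Here $Du$ is the symmetric gradient, $\nu=2\mu>0$, and $p(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>1$.

**Previous results.** The relative entropy method goes back to Dafermos [8]. Feireisl, Jin and Novotný [9] used it to prove weak–strong uniqueness for constant viscosities. Haspot [10] treated a degenerate viscosity proportional to the pressure, in one dimension.

For (1), the theorem is due to Bresch, Noble and Vila, who announced it in [1] and gave the details in [2]. It concerns the κ-entropy solutions of Bresch, Desjardins and Zatorska [3]. The proof has three ingredients:

* a cross-diffusion system for $v=u+\kappa\nu\nabla\log\rho$ and $w=\nu\sqrt{\kappa(1-\kappa)}\,\nabla\log\rho$;
* a relative entropy inequality for this system, [1, (4)], whose statement takes eleven lines;
* a differential identity for the pressure, [1, (5)].

The later work that I know of keeps this framework. Bresch, Gisclon and Lacroix-Violet [5] extend it, including the pressure identity, to Korteweg fluids. Chaudhuri, Fanelli, Li and Zatorska [6] justify the relative entropy inequality from the weak formulation of the augmented system. Chen, Cheng, Vasseur and Wang [7] use it with κ = 1/2 to study planar shocks.

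**What is new.** The theorem and the relative entropy functional are those of [1]. The proof is simpler in two ways.

1. *There is no cross-diffusion.* We work with $u$ and the Bresch–Desjardins velocity $u+\nu\nabla\log\rho$ of [4]. The κ-entropy is a convex combination of their energies, as noted in [3]. These two velocities satisfy the same equation, one with the symmetric and one with the antisymmetric gradient. A single integration by parts therefore handles all viscous terms. No mixed terms have to be cancelled, and $\nabla w$ never appears.

2. *There is no pressure identity.* The relative entropy already controls $\int\rho|\nabla\log(\rho/r)|^2$. So the term for which [1, (5)] was designed can be bounded pointwise by Young's inequality.

The proof also gives explicit hypotheses on the strong solution, with no bound assumed on time derivatives or on second derivatives of the velocity. No result of the papers above is used.

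## 2. Statement

We write $(\nabla U)_{jk}=\partial_kU_j$, $(\xi\otimes\eta)_{jk}=\xi_j\eta_k$ and $(\operatorname{div}M)_j=\sum_k\partial_kM_{jk}$. Unmarked integrals are over $\Omega$, and $L^sX$ means $L^s(0,T;X(\Omega))$. The index $i$ takes the values $0,1$, and

$$\theta_0=1-\kappa,\qquad\theta_1=\kappa,\qquad P_0M=\tfrac12(M+M^T),\qquad P_1M=\tfrac12(M-M^T).$$

Put $F=p/(\gamma-1)$ and $F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r)$. This quantity is positive unless $\rho=r$. Define $p(\rho|r)$ in the same way, so that $p(\rho|r)=(\gamma-1)F(\rho|r)$.

A relation $\frac{d}{dt}X\le Y$ always means that $X(t)-X(0)\le\int_0^tY$ for a.e. $t$, with $X(0)$ computed from the initial data. Equalities are read in the same way.

### Weak solutions

Fix $\kappa\in(0,1)$. Let $\rho\ge0$ and $u$ satisfy

$$\rho\in L^\infty L^\gamma,\qquad\sqrt\rho\in L^\infty H^1,\qquad\sqrt\rho\,u\in L^\infty L^2,$$

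with initial data in the corresponding spaces. Because of vacuum, $\nabla\log\rho$ and $\nabla u$ are understood as the fields $g$ and $G$ defined by the distributional identities

$$\nabla\rho=\rho g,\qquad\nabla(\rho u)=\rho\,(G+u\otimes g),\tag{2}$$

where $\sqrt\rho\,G\in L^2L^2$. We set $u$, $g$ and $G$ to zero where $\rho=0$. Put

$$u_0=u,\qquad u_1=u+\nu g,\qquad G_i=P_iG.$$

The pair $(\rho,u)$ is a **κ-entropy solution** if it satisfies (1) weakly with its initial data, with $Du=G_0$, and if

$$\frac d{dt}\int\Big(\sum_i\theta_i\frac{\rho|u_i|^2}2+F(\rho)\Big)\le-\nu\int\rho\Big(\sum_i\theta_i|G_i|^2+\kappa\,p'(\rho)|g|^2\Big).\tag{3}$$

This is the notion used in [1, 3], with the meaning of the gradients spelled out as in [6, §2.1]. Indeed, $|v|^2+|w|^2=\sum_i\theta_i|u_i|^2$ and $\sqrt{1-\kappa}\,v-\sqrt\kappa\,w=\sqrt{1-\kappa}\,u$, while $v$ and $u$ have the same antisymmetric gradient. So [1, (3)] gives (3). We assume (3) for one value of κ only.

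By (3) and Cauchy–Schwarz, $\rho^\gamma g$ is integrable. The Sobolev chain rule then gives $\nabla p(\rho)=\rho\,p'(\rho)g\in L^1L^1$.

### Strong solutions

Fix $q\in[2,\infty)$ such that $\rho\in L^\infty L^{q/(q-2)}$. Then $\|\sqrt\rho\,\varphi\|_2\le C\|\varphi\|_q$. One may always take $q=2\gamma/(\gamma-1)$, and for $d\le3$ one may also take $q=3$.

For $r>0$, write $\ell=\log r$ and $b=\nabla\ell$. We call $(r,U)$ a **strong solution** if

$$r\in L^2W^{1,\infty}\cap L^1W^{2,\infty},\qquad \ell\in L^\infty L^\infty,\qquad U\in L^1W^{1,\infty},\qquad U,\,b\in L^\infty L^q,\tag{4}$$

and if (1), divided by $r$, holds at least in distributions:

$$\partial_t\ell+U\cdot b+\operatorname{div}U=0,\qquad\partial_tU+(\nabla U)U+p'(r)b=\nu\big(\operatorname{div}DU+(DU)b\big).\tag{5}$$

The first condition in (4) is the one stated in [1]. The others make explicit the requirement there that $r>0$ and that the terms of the relative entropy inequality be defined. The bound on $\ell$ quantifies $r>0$, and it propagates from any one time along the flow of $U$. The last two conditions make the convective terms and the relative entropy finite by Hölder's inequality. In particular, (4) holds in the class $r>0$, $r,V,W\in C^1([0,T]\times\Omega)$ for which [1, (4)] is stated.

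Put

$$U_0=U,\qquad U_1=U+\nu b,\qquad S_i=P_i\nabla U_i,\qquad z_i=u_i-U_i,$$

$$E=\int\Big(\sum_i\theta_i\frac{\rho|z_i|^2}2+F(\rho|r)\Big),\qquad\Lambda=1+\|\nabla U_0\|_\infty+\|\nabla U_1\|_\infty+\|b\|_\infty^2.$$

Since $\nabla b=\nabla^2r/r-b\otimes b$, condition (4) gives $\Lambda\in L^1(0,T)$.

**Theorem 1.** *Let $(\rho,u)$ be a κ-entropy solution and $(r,U)$ a strong solution. Then, for a.e. $t\in(0,T)$,*

$$E(t)\le E(0)\exp\Big(C\int_0^t\Lambda\Big),$$

*where $C$ depends only on $d,a,\gamma,\kappa,\nu$ and $\sup r$. In particular, if the initial data agree, then $(\rho,u)=(r,U)$ almost everywhere.*

## 3. Proof of Theorem 1

Call a function *smooth* if it lies in $W^{1,1}(0,T;C^k(\Omega))$ for every $k$. In the weak equations below, the conserved quantities lie in $L^\infty L^1$ and the fluxes lie in $L^1L^1$. By density, they may be tested with smooth functions, and also with $C^1$ functions.

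### Step 1. The two velocities satisfy the same equations

Take the gradient of the mass equation. By (2), this gives

$$\partial_t(\rho g)+\operatorname{div}(\rho g\otimes u)=-\operatorname{div}(\rho G^T).$$

Add $\nu$ times this to the momentum equation. Since $G_0-G^T=G_1$, we have, for both values of $i$,

$$\partial_t(\rho u_i)+\operatorname{div}(\rho u_i\otimes u)+\nabla p(\rho)=\nu\operatorname{div}(\rho G_i).\tag{6}$$

Since $\nabla^2\rho$ and $g\otimes g$ are symmetric, (2) also gives

$$P_i\nabla(\rho u_i)=\rho G_i+\rho P_i(u_i\otimes g).\tag{7}$$

In the same way, the gradient of the first equation in (5) is

$$\partial_tb+(\nabla b)U=-\operatorname{div}\big((\nabla U)^T\big)-(\nabla U)^Tb,$$

and $S_0-(\nabla U)^T=S_1$. So the residuals

$$f=\partial_t\ell+U\cdot b+\operatorname{div}U,\qquad f_i=\partial_tU_i+(\nabla U_i)U+p'(r)b-\nu(\operatorname{div}S_i+S_ib)$$

all vanish for a strong solution.

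In Steps 2–4, $(r,U)$ is any smooth pair with $r>0$, and we keep the residuals.

### Step 2. Testing

Test the mass equation with $|U_i|^2/2$, test (6) with $U_i$, and subtract:

$$\frac d{dt}\int\frac\rho2\big(|z_i|^2-|u_i|^2\big)=\int\Big(-\rho z_i\cdot\big(\partial_tU_i+(\nabla U_i)u\big)+U_i\cdot\nabla p(\rho)+\nu\rho\,G_i:S_i\Big).\tag{8}$$

Next, $F(\rho|r)-F(\rho)=p(r)-\rho F'(r)$ and $\nabla F'(r)=p'(r)b$. Testing the mass equation with $F'(r)$ therefore gives

$$\frac d{dt}\int\big(F(\rho|r)-F(\rho)\big)=\int p'(r)\big((r-\rho)\,\partial_t\ell-\rho u\cdot b\big).\tag{9}$$

Substitute $\partial_t\ell=f-U\cdot b-\operatorname{div}U$, use $rp'(r)b=\nabla p(r)$, and integrate by parts. The right side of (9) becomes

$$\int\Big(-p(\rho|r)\operatorname{div}U-U\cdot\nabla p(\rho)-\rho\,p'(r)\,z_0\cdot b+(r-\rho)p'(r)f\Big).$$

Now add (3), (9), and the two equations (8) with weights $\theta_i$. Put $y=z_1-z_0$, and note that

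$$\sum_i\theta_iU_i-U-\kappa\nu g=-\kappa y,\qquad z_0=\sum_i\theta_iz_i-\kappa y.$$

The sum is

$$\frac{dE}{dt}\le\sum_i\theta_iK_i-\kappa\int\rho\,y\cdot\big(p'(\rho)g-p'(r)b\big)-\int p(\rho|r)\operatorname{div}U+\int(r-\rho)p'(r)f,\tag{10}$$

where

$$K_i=-\int\rho\Big(z_i\cdot\big(\partial_tU_i+(\nabla U_i)u+p'(r)b\big)+\nu\,G_i:(G_i-S_i)\Big).$$

This step did not use the relation $U_1=U+\nu b$. We use it from now on, in the form

$$y=\nu(g-b).$$

Because $0<\kappa<1$, we also have

$$\int\rho\big(|z_0|^2+|z_1|^2+|y|^2\big)\le CE.\tag{11}$$

### Step 3. The viscous terms

Subtract $P_i\nabla(\rho U_i)=\rho S_i+\rho P_i(U_i\otimes g)$ from (7), and test the result with $S_i$:

$$-\int\rho z_i\cdot\operatorname{div}S_i=\int\rho\big((G_i-S_i):S_i+z_i\cdot S_ig\big).$$

By the definition of $f_i$,

$$\partial_tU_i+(\nabla U_i)u+p'(r)b=\nu(\operatorname{div}S_i+S_ib)+(\nabla U_i)z_0+f_i.$$

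Insert these two formulas in $K_i$ and use (11):

$$K_i=\int\rho\Big(-\nu|G_i-S_i|^2+z_i\cdot\big(S_iy-(\nabla U_i)z_0-f_i\big)\Big)\le C\Lambda E+\int\rho|z_i||f_i|.$$

### Step 4. The pressure terms

Write $\alpha=p'(\rho)\ge0$ and $\beta=p'(r)>0$. Young's inequality with weight $(\alpha+\beta)/\nu$ gives

$$-y\cdot(\alpha g-\beta b)=-\frac\alpha\nu|y|^2-(\alpha-\beta)\,y\cdot b\le\frac\beta\nu|y|^2+\frac\nu4\,\frac{(\alpha-\beta)^2}{\alpha+\beta}\,|b|^2.$$

Moreover,

$$\rho\,\frac{(\alpha-\beta)^2}{\alpha+\beta}\le C_\gamma F(\rho|r).$$

Indeed, with $s=\rho/r$, the left side divided by $F(\rho|r)$ equals

$$\frac{\gamma(\gamma-1)\,s\,(s^{\gamma-1}-1)^2}{(s^{\gamma-1}+1)\big(s^\gamma-1-\gamma(s-1)\big)}.$$

This function is continuous on $[0,\infty)\setminus\{1\}$ and has finite limits at $1$ and at $\infty$, so it is bounded.

By (11), the second term on the right of (10) is therefore at most $C\Lambda E$. So is the third, because $p(\rho|r)=(\gamma-1)F(\rho|r)$. Hence

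$$\frac{dE}{dt}\le C\Lambda E+\int\Big(|r-\rho|\,p'(r)|f|+\sum_i\rho|z_i||f_i|\Big).\tag{12}$$

For a smooth solution the residuals vanish, and Gronwall's lemma gives the estimate of the theorem.

### Step 5. Strong solutions that satisfy only (4)

Let a superscript $\delta$ denote standard mollification in $x$. By (5), the pair $(\exp\ell^\delta,U^\delta)$ is smooth, so (12) applies to it. Mollification increases neither $\Lambda$ nor $\sup\ell$.

The linear terms of the equations commute with mollification. So the residuals of this pair are

$$f=U^\delta\cdot b^\delta-(U\cdot b)^\delta,\qquad f_i=N_i[\ell^\delta,U^\delta]-\big(N_i[\ell,U]\big)^\delta,$$

where $N_i[\ell,U]=(\nabla U_i)U+p'(e^\ell)b-\nu S_ib$.

For a.e. $t$, every factor here is bounded in $x$, and its mollifications converge boundedly almost everywhere. Hence $f(t)$ and $f_i(t)$ tend to $0$ in $L^q$ as $\delta\to0$. By (4), we also have $\|f\|_{q/2}+\|f_i\|_q\le C'\Lambda$, with $C'$ independent of $\delta$ and $t$. Dominated convergence gives

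$$f\to0\ \text{ in }L^1L^{q/2},\qquad f_i\to0\ \text{ in }L^1L^q.$$

By Hölder's inequality and the choice of $q$, the last integral in (12) tends to $0$ in $L^1(0,T)$.

The relative entropies of the mollified pairs are uniformly bounded. They converge to $E(t)$ for a.e. $t$, because $U_i^\delta(t)\to U_i(t)$ in $L^q$ and $\ell^\delta(t)\to\ell(t)$ boundedly almost everywhere. They also converge at $t=0$: the equations make $\rho$, $\ell$ and $U$ continuous in time as distributions, so the initial data inherit their $L^\infty$-in-time bounds.

In the limit, $E(t)\le E(0)+C\int_0^t\Lambda E$ for a.e. $t$, and Gronwall's lemma gives the estimate. If the initial data agree, then $E=0$. Thus $\rho=r>0$, and then $u=U$. ∎

## 4. The other two results of [1]

This section is not needed for Theorem 1. Both results follow from Step 2, which holds for any $C^1$ triple $(r,U_0,U_1)$ with $r>0$, where $U$ stands for $U_0$.

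### The relative entropy inequality

Given $C^1$ fields $V$ and $W$, take

$$U_0=V-\sqrt{\tfrac\kappa{1-\kappa}}\,W,\qquad U_1=V+\sqrt{\tfrac{1-\kappa}\kappa}\,W.$$

This linear map sends $(v,w)$ to $(u_0,u_1)$. It satisfies $\sum_i\theta_iU_i=V$ and is an isometry: $\sum_i\theta_i|U_i|^2=|V|^2+|W|^2$. So $E$ is the functional of [1]. The sum of (3), (8) and (9) reads

$$\begin{aligned}\frac{dE}{dt}\le{}&-\sum_i\theta_i\int\rho z_i\cdot\big(\partial_tU_i+(\nabla U_i)u\big)-\nu\sum_i\theta_i\int\rho\,G_i:(G_i-S_i)\\&+\int\Big((V-\kappa\nu g)\cdot\nabla p(\rho)+(r-\rho)\,\partial_tF'(r)-\rho u\cdot\nabla F'(r)\Big).\end{aligned}\tag{13}$$

To compare this with [1, (4)], move the dissipation terms there to the right side.

* By the isometry, the transport terms give the first sum in (13).
* The pressure terms reduce to the second line of (13), using $\int\operatorname{div}(p(r)U_0)=0$.
* In the viscous terms, $P_1\nabla v$ means $G_1$, $P_1\nabla w$ means $0$, and $\sqrt{1-\kappa}\,Dv-\sqrt\kappa\,\nabla w$ means $\sqrt{1-\kappa}\,G_0$. Expanding the squares gives the second sum in (13), plus $\kappa\nu\int\rho|P_1\nabla W|^2$.

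The extra term is nonnegative, so (13) implies [1, (4)].

### The inviscid limit

We state explicitly the convergence of the momenta and of the initial data, which [1] leaves implicit.

**Theorem 2.** *Fix κ, and let $(\rho_\nu,u_\nu)$ be a sequence of κ-entropy solutions with $\nu\to0$. Assume that:*

* *$\rho_\nu\to\bar\rho$ and $\rho_\nu u_\nu\to\bar\rho\bar u$ in distributions, and $\int_0^T\!\int\rho_\nu|w_\nu|^2\to0$;*
* *the initial values of $(\rho_\nu,\sqrt{\rho_\nu}\,u_\nu,\sqrt{\rho_\nu}\,w_\nu)$ converge in $L^\gamma\times L^2\times L^2$ to $(\bar\rho^{\rm in},\sqrt{\bar\rho^{\rm in}}\,\bar u^{\rm in},0)$.*

*Let $(r,U)$ be $C^1$, with $r>0$ and $\partial_tr+\operatorname{div}(rU)=0$. Put*

$$R=\partial_tU+(\nabla U)U+\nabla F'(r),\qquad L=2\|DU\|_\infty+(\gamma-1)\|\operatorname{div}U\|_\infty,$$

*and $\bar E=\int\big(\tfrac12\bar\rho|\bar u-U|^2+F(\bar\rho|r)\big)$. Then, for a.e. $t$,*

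$$\bar E(t)\le\bar E(0)\,e^{\int_0^tL}+\int_0^te^{\int_s^tL}\int\bar\rho\,R\cdot(U-\bar u)\,dx\,ds.$$

*That is, $(\bar\rho,\bar u)$ is a dissipative solution of the compressible Euler equations.*

*Proof.* Drop the index $\nu$, and use (10) with $U_0=U_1=U$. Then $f=0$ and $y=\nu g$, and

$$\partial_tU+(\nabla U)u+p'(r)b=R+(\nabla U)z_0,\qquad-G_i:(G_i-S_i)\le\tfrac14|S_i|^2,\qquad-y\cdot p'(\rho)g\le0.$$

By (3), $\rho$ is bounded in $L^\infty L^\gamma$ and $\sqrt\rho\,z_i$ is bounded in $L^\infty L^2$. By assumption, $\sqrt\rho\,y\to0$ in $L^2L^2$. So, after integration in time, the term $\rho\,y\cdot p'(r)b$ is $o(1)$, and exchanging $z_1$ and $z_0$ costs $o(1)$. Also $E(0)\to\bar E(0)$. Therefore, with an error uniform in $t$,

$$E(t)\le\bar E(0)+o(1)+\int_0^t\Big(LE+\int\rho R\cdot(U-u)\Big).$$

Apply Gronwall's lemma, and integrate the result against a bounded function $\chi(t)\ge0$.

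The pairs $(\rho,m)=(\rho,\rho u)$ are bounded in $L^\gamma\times L^{2\gamma/(\gamma+1)}$, so they converge weakly there. The right side is affine in $(\rho,m)$ and passes to the limit. Up to $o(1)$, the left side is

$$\int_0^T\chi\int\Big(\frac{|m-\rho U|^2}{2\rho}+F(\rho|r)\Big),$$

which is convex and weakly lower semicontinuous in $(\rho,m)$. Since $\chi$ is arbitrary, the claim follows. ∎

**Remark.** In the arXiv version of [1], the definition of a dissipative solution has only $c_0(r)\|\operatorname{div}U\|_\infty$ in place of $L$. For $d\ge2$, the term $\|DU\|_\infty$ cannot be omitted. On $(\mathbb R/2\pi\mathbb Z)^2$, the pair

$$\rho=1,\qquad u=\big(e^{-\nu t/2}\sin(x_2-t),\,1\big)$$

is a smooth solution of (1). Take $r=1$ and $U=(\sin x_2,0)$, so that $R=0$ and $\operatorname{div}U=0$. In the limit $\nu\to0$,

$$\bar E(t)-\bar E(0)=\tfrac12\int|\sin(x_2-t)-\sin x_2|^2>0\qquad(0<t<2\pi).$$
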